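# Haldane exclusion statistics and the higher virial coefficients of anyons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every virial coefficient of the ideal anyon gas is a convergent power series in $|\alpha|$ near the Bose point, and we find the $|\alpha|^3$ term of the equation of state to all orders in the density. The exclusion parameter $g$, which is fixed by the second virial coefficient, accounts for the whole singularity of order $|\alpha|$ but not for that of order $|\alpha|^3$. The fourth virial coefficient contains a term $-0.295\ldots|\alpha|^3$, which we obtain in closed form, and infinitely many higher coefficients also have a cubic term. This disproves the conjecture that all virial coefficients beyond the second are analytic in $\alpha$.

---

Two notions of fractional statistics are in use for particles in a plane. One is the exchange phase $e^{i\pi\alpha}$ of anyons [1]. The other is Haldane's exclusion parameter $g$ [2], the number of one-particle states removed by each added particle. Murthy and Shankar [3] connected the two. They regulated Haldane's count with the partition function and showed that it gives $g=\frac12+2B_2$, provided all the virial coefficients $B_n$ are finite. The known $B_2$ of anyons [4] then gives $g=2|\alpha|-\alpha^2$ for $|\alpha|\le1$, with a cusp at the Bose point.

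How much of the anyon gas does this number describe? In a planar ideal gas with exclusion statistics, only $B_2$ depends on $g$ [5]. For anyons the higher coefficients are unchanged at first order in $|\alpha|$ and acquire smooth corrections at second order [6]. Higher orders were considered in ref. [7], which supports a polynomial formula for the contribution of a single permutation cycle. Sen [8] showed that $B_3$ is symmetric under $\alpha\to1-\alpha$, so that it is as smooth at the Bose point as at the Fermi point. Kristoffersen, Mashkevich, Myrheim and Olaussen [9] proved that every $B_n$ is finite, which removed the proviso of ref. [3], and they computed $B_4$ by Monte Carlo. They conjectured that every $B_n$ with $n\ge3$ is analytic in $\alpha$. The exclusion parameter would then carry all the singular dependence of the virial coefficients on the statistics.

In this paper we settle this question. We first prove that perturbation theory about bosons converges for each virial coefficient, and that it commutes with the thermodynamic limit. We then sum the third order for all $n$ at once. The cubic term vanishes for $B_3$, as Sen's symmetry requires. It does not vanish for $B_4$, nor for infinitely many other $B_n$, so the conjecture is false.

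We put $\hbar=m=\beta=1$. The pressure $P$, density $\rho$ and free energy density $f$ are measured per thermal area $\lambda^2=2\pi$, so that with $z=e^\mu$,
$$
P=\sum_{n\ge1}b_nz^n=\rho+\sum_{n\ge2}B_n\rho^n,\qquad f=\mu\rho-P=\rho\ln\rho-\rho+\sum_{n\ge2}\frac{B_n\rho^n}{n-1}.\tag{1}
$$
These series are understood coefficient by coefficient, and their convergence in $z$ or $\rho$ is never assumed. We use the standard (Friedrichs) anyon Hamiltonian. The coefficients are even in $\alpha$, so we take $\alpha\ge0$. At $\alpha=0$ the density is $\rho_0=-\ln(1-z)$.

As a regulator [10] we use an oscillator of frequency $0<\omega\le1$. Writing positions as complex numbers, its heat kernel is
$$
G_a(x,x')=\frac{\kappa}{2\pi}\,e^{-\kappa|x-x'|^2/2-\gamma(|x|^2+|x'|^2)/2},\qquad \kappa=\frac{\omega}{\sinh\omega a},\quad \gamma=\omega\tanh\frac{\omega a}{2}.\tag{2}
$$
We add a one-body potential $\alpha U$, where $U(x)=\sum_{\ell=1}^{n}u_\ell G_\ell(x,x)$ and the real constants $u_\ell$ will be chosen later. As a function of $y=\omega x$, $U$ and its gradient are bounded, and $U=U_0(y)+O(\omega^2)$ with $U_0=\sum_\ell u_\ell e^{-\ell|y|^2/2}/2\pi\ell$. Constants $C$ may depend on the particle number and on the $u_\ell$, but never on $\omega$.

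To begin with, consider $N$ anyons at fixed $\omega$. Write the wavefunction as $J\phi=\prod_{i<j}(x_i-x_j)^\alpha\phi$ with $\phi$ symmetric. This gives the well-known non-Hermitian Hamiltonian [11]
$$
H(\alpha)=H_0+\alpha(V+U),\qquad V=-2\sum_{i<j}\frac{\bar\partial_i-\bar\partial_j}{x_i-x_j},\tag{3}
$$
where $H_0$ describes free particles in the oscillator. Put $K=H_0+1$. Commuting the potential through the Laplacian gives $(1-\Delta/2)^2\le K^2+N\omega^2$. Hence the Sobolev norms obey $\|\phi\|_{H^r}\le C\|K^{r/2}\phi\|$ for $0\le r\le2$. In the plane, Hardy's inequality $\||x|^{-s}\phi\|\le C_s\|\phi\|_{H^s}$ holds for $0\le s<1$ [12]. Splitting $|x_i-x_j|^{-1}$ into the powers $-(1-s)$ and $-s$, we obtain
$$
\|K^{-(1-s)/2}(V+U)K^{-(1+s)/2}\|\le C_s,\qquad 0<s<1.\tag{4}
$$
This holds for each term of $V+U$ separately, and does not use the symmetry of $\phi$.

Let $A$ be the operator in eq. (4) at $s=\frac12$. Then $H(\alpha)+1$, with domain $D(K^{3/4})$, is similar to $T=(1+\alpha A)K$. For complex $\alpha$ with $|\alpha|\,\|A\|\le\frac12$, the Neumann series gives $\|K(T-\zeta)^{-1}\|\le C$ whenever $|\arg\zeta|\ge\pi/4$. Also $\mathrm{Tr}\,K^{-(2N+1)}\le C\omega^{-2N}$. The contour integral for $e^{-T/(2N+1)}$ therefore converges, analytically in $\alpha$, in the Schatten class of order $2N+1$. Raising it to the power $2N+1$ shows that
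$$
Z_N=\mathrm{Tr}\,e^{-H(\alpha)}\ \text{ is analytic and }\ |Z_N|\le C\omega^{-2N}\quad\text{for }|\alpha|<\epsilon,\tag{5}
$$
with $\epsilon$ independent of $\omega$. Its Taylor series is the Dyson series.

We must check that $Z_N$ is the anyon partition function for small positive $\alpha$, since $J$ is not unitary. Let $\alpha N(N-1)\le1$. For $\phi\in D(K^{3/4})$, both $(1+|x|)^{3/2}\phi$ and $(1+|x|)^{1/2}\nabla\phi$ are square integrable. Hardy's inequality with exponent $1-\alpha$ then shows that $|x|J\phi$ and $\nabla J\phi$ are square integrable. These conditions characterise the Friedrichs form domain [13]. It follows that $J$ intertwines the two resolvents on smooth functions of compact support away from coincidences, and hence it intertwines the Riesz projections. Such functions are dense on both sides, the projections have finite rank, and $J$ is injective. The eigenvalues and their algebraic multiplicities therefore agree, and so do the traces.

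We will also need a bound on a single third-order Dyson term for $n$ particles, with a fixed permutation and fixed vertices. Let $t_1+t_2+t_3=1$ be the cyclic time gaps between the vertices. Start after the longest gap, use eq. (4) with $s=\frac14,\frac12,\frac34$ in turn, and take the trace norm in the longest gap. The integrand is then bounded by
$$
C\omega^{-2n}(t_1t_2t_3)^{-7/8}.\tag{6}
$$

Next we take the thermodynamic limit for real $\alpha$. Let $\Xi$ be the grand partition function and write $\ln\Xi=\sum c_nz^n$. As in ref. [9], the Feynman–Kac formula expresses $c_n$ as a finite sum of connected Mayer graphs. Their vertices are Brownian loops of total duration $n$, each carrying a phase and the Boltzmann factor of the potential. A bond carries $e^{2\pi i\alpha k}-1$, where the integer $k$ is the winding number of one loop about the other. It vanishes if a straight line separates the two loops.

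A contributing configuration therefore has diameter at most $R$, the sum of the loop diameters, and $R$ has Gaussian tails. Fix the shapes and relative positions of the loops, and integrate over the position $y/\omega$ of one base point. By the mean value theorem, evaluating the potential at that point changes the $y$ integral by at most $C\omega R$. Each relative position ranges over an area at most $\pi R^2$. Uniformly for $0\le\alpha\le1$ we thus have
$$
\omega^2c_n=\frac{b_n}{2\pi}\int d^2y\;e^{-n[|y|^2/2+\alpha U_0(y)]}+O(\omega).\tag{7}
$$
For $U=0$ this gives $N!Z_N/Z_1^N=1+\frac12N(N-1)b_2\omega^2+O(\omega^3)$, which is the result of ref. [3] for every $N$.

We now extend the limit to complex $\alpha$. For $\omega/2\le\omega'\le\omega$, let $F$ be the difference between the values of $\omega^2c_n$ at $\omega$ and at $\omega'$. By eq. (5), $F$ is analytic and bounded by $C\omega^{-2n}$ in a fixed disc. By eq. (7), it is bounded by $C\omega$ on the positive radius of that disc. The two-constants theorem [14] gives $|F|\le C\omega^{h-2n(1-h)}$, where $h(\alpha)$ is the harmonic measure of the radius in the slit disc.

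Since $h\to1$ as $\alpha\to0$, we have $|F|\le C\omega^{1/2}$ in a smaller fixed disc. Summing over $\omega=2^{-k}$ shows that $\omega^2c_n$ converges uniformly there. Hence $b_n$ and $B_n$ continue analytically from $\alpha\ge0$ to a disc about the origin. Moreover, the Taylor coefficients of the limit in eq. (7) are the limits of the connected diagrams in the oscillator.

We turn to these diagrams. Let $p$ and $p'$ be the incoming and outgoing relative momenta of a pair, written as complex numbers. The kernel of $V$ is $4\pi p/(p-p')$. For symmetric functions we may average over the sign of $p$, which gives the vertex
$$
\frac{4\pi p^2}{p^2-p'^2}=2\pi(1+Y),\qquad Y=\frac12\Big(\frac sd+\frac ds\Big),\qquad d=p-p',\quad s=p+p'.\tag{8}
$$
The term $1$ is the contact potential $2\pi\delta$. A line of imaginary-time length $a$ carries $G_a$, and the total length of all lines is the power of $z$. Since $G_a$ is a positive Gaussian in momentum space, each diagram equals the contact diagram times a Gaussian average $\mathbb E\prod_i(1+Y_i)$.

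Reversing all lines interchanges $p$ and $p'$ and changes the sign of every $Y_i$. Only terms even in the $Y_i$ therefore survive. In particular the first-order pressure is $-\alpha\rho_0^2$, so that
$$
f=f_0(\rho)+\alpha\rho^2+\alpha^2f_2(\rho)+\alpha^3f_3(\rho)+\cdots.\tag{9}
$$

We now make the usual Hartree subtraction by choosing $u_\ell=-4\pi z^\ell$. This is allowed because each Taylor coefficient is a polynomial in the $u_\ell$. Then $\alpha U$ cancels the contact part of every tadpole insertion, so a vertex with a self-loop carries $Y$ instead of $1+Y$. By eq. (7), $\omega^2\ln\Xi$ tends to $\int_{-\infty}^\mu\tilde P\,d\mu'$, where $\tilde P(\mu)=P(\mu+2\alpha\rho_0)$. This $\tilde P$ is the stationary value in $\rho$ of
$$
\mu\rho-f_0(\rho)-\alpha(\rho-\rho_0)^2+\alpha\rho_0^2-\alpha^2f_2(\rho)-\alpha^3f_3(\rho)-\cdots.\tag{10}
$$
The stationary point is $\rho_0+O(\alpha^2)$. The third-order term of $\tilde P$ is therefore exactly $-f_3(\rho_0)$.

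There are five connected diagrams with three vertices:

1. The ladder, a triangle whose sides are pairs of parallel lines.
2. The ring, a triangle whose sides are pairs of antiparallel lines.
3. Two vertices joined by four lines, with a tadpole on one of the lines.
4. A chain with a self-loop at each end.
5. A simple triangle with a self-loop at each vertex.

The fifth carries $Y_1Y_2Y_3$ and vanishes. The even part of the fourth has a $Y$ at each end and a contact vertex in the middle. In position space it factorises into two lobes attached at one point. Reversing only one lobe changes its sign, so it vanishes too. The ladder and the ring carry $1+\sum_{i<j}Y_iY_j$. The third diagram carries $Y_3(Y_1+Y_2)$, where vertex 3 is the tadpole.

We thus need only averages of two ratios. For circular complex Gaussian variables, let $(\xi|\eta)$ be the mean of $\xi$ given $\eta=1$. Let $(\xi|\eta';\eta)$ be its mean given $\eta'=1$ and $\eta=0$. Then
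$$
\mathbb E\,\frac{\xi\xi'}{\eta\eta'}=(\xi|\eta)(\xi'|\eta')+\big[1-(\eta|\eta')(\eta'|\eta)\big]\,(\xi|\eta';\eta)\,(\xi'|\eta;\eta').\tag{11}
$$
To see this, condition on both denominators. The mean of $\xi$ becomes $(\xi|\eta)\eta+(\xi|\eta';\eta)[\eta'-(\eta'|\eta)\eta]$, and similarly for $\xi'$. The product of the fluctuations averages to zero by circularity. Using $\mathbb E(\eta'/\eta)=(\eta'|\eta)$ then gives eq. (11).

These conditional means are electric currents, and this lets us take $\omega\to0$ under the time integrals. By eq. (2), a line is a conductance $\kappa=a^{-1}[1+O(\omega^2)]$ with a leak $\gamma=\frac12\omega^2a[1+O(\omega^2)]$ to ground at each end. The momenta are the currents in this network, and the exponent of their Gaussian weight is proportional to the dissipation. Fixing $d_i$ or $s_i$ amounts to splitting vertex $i$ into two nodes and driving a given current between them.

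By Kirchhoff's theorem [15], each conditional mean is then the average of a bounded quantity over spanning trees, weighted by the product of their conductances. Suppose a tree uses two leaks in one connected piece of the split diagram. It can trade one leak for a line and gain a factor at least $1/(C\omega^2)$, so such trees have total probability $O(\omega^2)$. The averages (11) are therefore bounded and lie within $C\omega^2$ of their limits, uniformly in the times.

Similarly, the contact weight is $(2\pi)^3\prod(\kappa/2\pi)$ divided by the sum over spanning trees. Up to a factor $1+O(\omega^2)$, it equals $2\pi/(n\omega^2)$ times the weight per unit area in the plane. The factor $1/n$ is the one produced by the $\mu'$ integral above.

The weight per unit area is at most $C/(t_1t_2t_3)$. Indeed, two lines leave each vertex, each at least as long as the following gap. We may choose a spanning tree containing one of them at each vertex except the one before the longest gap, and keep only this tree in the denominator. Where all $t_i>\delta$, replacing the integrand by its limit therefore causes an error $O(\omega^2\ln^2\delta)$. By eq. (6), the remaining region contributes $O(\omega^{-2n}\delta^{1/8})$. Both errors vanish if $\delta$ is a high enough power of $\omega$. We may thus use the limiting integrands, with a cutoff $\delta\to0$.

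We first consider the ladder. In the limit, the relative momentum $p_i$ leaving vertex $i$ enters the next vertex, with $p_0=p_3$. Then
$$
Y_i+1=\frac{2p_{i-1}^2}{p_{i-1}^2-p_i^2},\qquad Y_i-1=\frac{2p_i^2}{p_{i-1}^2-p_i^2}.
$$
The products $\prod(Y_i+1)$ and $\prod(Y_i-1)$ are equal. Their difference is $2(1+\sum_{i<j}Y_iY_j)$, so the ladder vanishes.

Next consider the ring. Its $i$th side consists of lines with momenta $k_i\pm q/2$ and lengths $L_i\theta_i$ and $L_i(1-\theta_i)$. The $L_i$ are positive integers, and closure in imaginary time requires $\sum L_i\theta_i\in\mathbb Z$. At the vertices, $d_i=q$ and $s_i=k_i-k_{i+1}$. Since $\sum s_i=0$, we have $\sum_{i<j}1/(s_is_j)=0$ and $\sum_{i\ne j}s_i/s_j=-3$. Hence
$$
1+\sum_{i<j}Y_iY_j=\frac14\Big(1+\sum_{i<j}\frac{s_is_j}{q^2}\Big).\tag{12}
$$
For the ratios $s_is_j/(d_id_j)$, the last term of eq. (11) tends to zero because $(d_i|d_j)\to1$. Also $(k_i|q)=\frac12-\theta_i$. The average of eq. (12) is therefore $\frac14[1-\frac12\sum_{i<j}(\theta_i-\theta_j)^2]$.

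The momentum integrals give the weight $(2\pi)^{-4}/(L_1L_2L_3D)$ per unit area, where $D=\sum L_i\theta_i(1-\theta_i)$. There are $4^3$ Wick contractions, so the coupling and combinatorial factor is $-4^3\pi^3/3!$. The time integrals and winding sums have total measure $L_1L_2L_3$. Multiplying by $\lambda^2$, we find that the ring contributes $-\frac13\sum z^{L_1+L_2+L_3}I(L_1,L_2,L_3)$ to $-f_3$, where
$$
I(L_1,L_2,L_3)=\left\langle\frac{1-\frac12\sum_{i<j}(\theta_i-\theta_j)^2}{\sum_iL_i\theta_i(1-\theta_i)}\right\rangle.\tag{13}
$$
The brackets denote the uniform average over those $\theta\in[0,1]^3$ for which $\sum L_i\theta_i$ is an integer. Under this average any two of the $\theta_i$ are independent and uniform.

It remains to evaluate the tadpole diagram. Let vertices 1 and 2 be a time $\tau$ apart. Lines 1 and 2 leave vertex 1, and lines 3 and 4 enter it. Their lengths obey $a_1,a_2\equiv\tau$ and $a_3,a_4\equiv-\tau$ modulo 1. Put $\kappa_e=1/a_e$, $S=\sum\kappa_e$ and $a=\sum a_e$.

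Without the tadpole, the diagram has the factor $(2\pi)^2/2$ and the weight $(2\pi)^{-3}/(Sa_1a_2a_3a_4)$ per unit area. Inserting the tadpole at a point $\sigma$ of any line gives a factor $-2\rho_0Y_3$. The contribution to $-f_3$ is thus
$$
-\rho_0\int_0^1d\tau\sum_{a_1,\dots,a_4}\frac{z^{a}\,M}{Sa_1a_2a_3a_4},\qquad M=\int d\sigma\;\mathbb E\,[Y_3(Y_1+Y_2)].\tag{14}
$$
We may integrate over all $\sigma$, because the positions excluded by the cutoff contribute only $O(\delta|\ln\delta|)$.

Let $j_e$ be the current flowing from vertex 1 into line $e$. The momentum on that line is $\varepsilon_ej_e$, with $\varepsilon=(1,1,-1,-1)$. Then $d_1=\sum d^ej_e$ and $s_1=\sum s^ej_e$, where $(d^e)=(-1,0,-1,0)$ and $(s^e)=(1,0,0,1)$. The covariance of the currents is proportional to $\kappa_e\delta_{ee'}-\kappa_e\kappa_{e'}/S$. Consequently
$$
a_e\,(j_e|d_1)=\frac{d^e-\text{const}}{Q},\qquad Q=\frac{(\kappa_1+\kappa_3)(\kappa_2+\kappa_4)}{S}.\tag{15}
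$$
The variable $d_3$ is the net current diverted into the self-loop, and it tends to zero unless it is held fixed. The part $d_3/s_3$ of $Y_3$ therefore drops out, and $(d_3|d_1)=0$. For a tadpole on line $e$, eq. (11) becomes
$$
\mathbb E\,\frac{s_3s_1}{d_3d_1}=\nu\,(s_3|d_3)+\varepsilon_e\,(j_e|d_1)\,(s_1-\nu d_1|d_3),\qquad \nu=(s_1|d_1).\tag{16}
$$

Fixing $d_3=1$ draws a unit current out of line $e$ at $\sigma$, and the leaks supply it uniformly along the four lines. If $\theta$ is the fractional distance of $\sigma$ from vertex 1, Kirchhoff's laws give
$$
(j_{e'}|d_3)=(1-\theta)\delta_{ee'}-\frac{a_{e'}}{2a}+\Big(\theta-\frac12\Big)\frac{\kappa_{e'}}{S}.
$$
The quantity $(s_3|d_3)$ is the mean of the currents on the two sides of $\sigma$, and is proportional to $\theta-\frac12$. So the first term of eq. (16) integrates to zero, and the mean of $(j_{e'}|d_3)$ over line $e$ is $\frac12(\delta_{ee'}-a_{e'}/a)$.

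The vector $\varepsilon$ is orthogonal to the vectors with components $1$, $d^e$, $s^e$ and $(d^e)^2$. The second term of eq. (16) therefore integrates to
$$
\frac1{2Q}\sum_e\varepsilon_e(d^e-\text{const})(s^e-\nu d^e-\text{const})=\frac1{2Q}\sum_e\varepsilon_ed^es^e=-\frac1{2Q}.
$$
There are four such terms in $M$, each with coefficient $\frac14$. Relabelling lines and vertices shows that they contribute equally to eq. (14), so we may put $M=-1/(2Q)$.

Now $SQ\,a_1a_2a_3a_4=LL'$, where $L=a_1+a_3$ and $L'=a_2+a_4$ are positive integers. For given $L$, $L'$ and $\tau$ there are exactly $LL'$ choices of the lengths. Eq. (14) thus equals $\frac12\rho_0z^2/(1-z)^2$.

Adding the ring and the tadpole, we arrive at our main result. *Each virial coefficient of the ideal anyon gas is a convergent power series in $|\alpha|$ near the Bose point. With $g=2|\alpha|-\alpha^2$ we have, order by order in the density,*
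$$
f=f_0+\tfrac12g\rho^2+\alpha^2\big(f_2+\tfrac12\rho^2\big)+|\alpha|^3f_3+O(\alpha^4),\tag{17}
$$
$$
f_3(\rho)=\frac13\sum_{L_1,L_2,L_3\ge1}(1-e^{-\rho})^{L_1+L_2+L_3}\,I(L_1,L_2,L_3)-\frac12\,\rho\,(e^\rho-1)^2.\tag{18}
$$
The first two terms of eq. (17) are the ideal exclusion gas, and $f_2$ is the known second-order term [6]. The coefficient of $|\alpha|^3$ in $B_n$ is $n-1$ times the coefficient of $\rho^n$ in $f_3$.

We now apply this to the individual coefficients. With $z=1-e^{-\rho}$, eq. (18) begins
$$
f_3=\Big[\tfrac13I(1,1,1)-\tfrac12\Big]z^3+\Big[I(2,1,1)-\tfrac54\Big]z^4+O(z^5).\tag{19}
$$
For $L=(1,1,1)$ the sum $\sum\theta_i$ is 1 or 2. In both cases the ratio in eq. (13) is identically $\frac32$. So $B_3$ has no cubic term, in agreement with ref. [8]. This is an independent check of the relative sign and normalisation of the two diagrams.

Next consider $B_4$. For $L=(2,1,1)$ put $u=\frac12(\theta_2+\theta_3)-\theta_1$, $v=\frac12(\theta_2-\theta_3)$ and $m=2-2\theta_1-\theta_2-\theta_3$. Then $m=0,\pm1$, and the measure is $\frac12\,du\,dv$ for each $m$. The ratio in eq. (13) is
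$$
\frac{1-u^2-3v^2}{1-m^2/4-u^2-2v^2}.
$$
For $m=0$ the domain is the diamond $|u|+2|v|\le1$, of area 1. For $m=1$ it is the triangle $2|v|-\frac12\le u\le\frac12$, of area $\frac12$, and $m=-1$ gives its mirror image. Therefore
$$
I(2,1,1)=1+T_\triangle-\tfrac12T_\diamond,\qquad T_\triangle=\int_\triangle\frac{(\frac14-v^2)\,du\,dv}{\frac34-u^2-2v^2},\qquad T_\diamond=\int_\diamond\frac{v^2\,du\,dv}{1-u^2-2v^2}.\tag{20}
$$
On the triangle $u^2\le\frac14$, so the first integrand is at most $\frac12$ and $T_\triangle\le\frac14$. Also $T_\diamond\ge\int_\diamond v^2\,du\,dv=\frac1{24}$. The cubic coefficient of $B_4$ thus obeys
$$
c=3\Big[I(2,1,1)-\tfrac54\Big]\le-\tfrac1{16}.\tag{21}
$$
*The third derivative of $B_4$ jumps at the Bose point, and the conjecture of ref. [9] is false.*

The constant $c$ can be found exactly. With $w=\sqrt2\,v$, both denominators in eq. (20) have the form $D=r^2-u^2-w^2$, and $4v^2=r^2-D-(u^2-w^2)$. Each integral therefore reduces to an area, to $W=\int du\,dw/D$, and to
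$$
\int du\,dw\,\frac{u^2-w^2}{D}=-\frac12\oint\ln D\;d(uw).
$$
This last expression equals $\sqrt2\,(\frac89\ln2-\frac13)$ for the diamond and $(\frac13-\frac59\ln2)/\sqrt2$ for the triangle. Hence
$$
T_\diamond=\frac{W_\diamond}{4\sqrt2}-\frac16-\frac29\ln2,\qquad T_\triangle=\frac{W_\triangle}{16\sqrt2}+\frac16-\frac5{72}\ln2.
$$

The integrals $W$ are of the kind that give hyperbolic volumes [16]. Let $\Lambda(t)=-\int_0^t\ln|2\sin t'|\,dt'$ be Lobachevsky's function, and cut each polygon into right triangles with an acute vertex at the origin. A triangle with angle $\psi$ at that vertex and adjacent leg $r\cos\vartheta$ contributes
$$
\tfrac12\big[\Lambda(\vartheta+\psi)-\Lambda(\vartheta-\psi)\big]+\Lambda\big(\tfrac\pi2-\psi\big).
$$
Put $\chi=\arccos(1/\sqrt3)$. The diamond consists of four copies each of $(\vartheta,\psi)=(\chi,\chi)$ and $(\chi,\frac\pi2-\chi)$. The triangle consists of two copies each of $(\chi,\chi)$, $(\pi-2\chi,\pi-2\chi)$ and $(\pi-2\chi,\chi)$. Using $\Lambda(2t)=2\Lambda(t)+2\Lambda(t+\frac\pi2)$, we find
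$$
W_\diamond=8\Lambda(\chi)+2\Lambda(2\chi)-\Lambda(4\chi),\qquad W_\triangle=3\Lambda(\chi)-3\Lambda(2\chi)+\Lambda(3\chi).
$$
The rational terms in $c$ cancel, and we are left with
$$
c=\frac{\ln2}{8}-\frac{3}{16\sqrt2}\Big[13\Lambda(\chi)+7\Lambda(2\chi)-\Lambda(3\chi)-2\Lambda(4\chi)\Big]=-0.295\ldots\tag{22}
$$
Together with the known second-order term [6,9], this gives
$$
B_4=\frac{\alpha^2}{16}\Big[1+\frac{\ln(2+\sqrt3)}{\sqrt3}\Big]+c\,|\alpha|^3+O(\alpha^4).\tag{23}
$$

We now show that the singularity is not confined to finitely many coefficients. The numerator in eq. (13) lies between 0 and 1. The denominator is at least $2[L_1L_2\theta_1(1-\theta_1)\theta_2(1-\theta_2)]^{1/2}$. Hence $0\le I\le\pi^2/(2\sqrt{L_1L_2})$, and the coefficient of $z^n$ in the first term of eq. (18) is at most $2\pi^2n/3$. That series converges for $|z|<1$ and is $O(e^{2\rho})$ for large $\rho$. The function $f_3$ is thus analytic on the nonnegative real axis, and
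$$
f_3(\rho)=-\tfrac12\rho\,e^{2\rho}+O(e^{2\rho}),\qquad\rho\to\infty.\tag{24}
$$
It cannot be a polynomial. *Infinitely many virial coefficients therefore fail to be three times differentiable at the Bose point.* We have not determined whether this happens for every $n\ge4$. Eq. (24) concerns the Taylor coefficient $f_3$ only, and makes no claim about the dense gas at fixed $\alpha$.

The two terms of eq. (18) suggest why exclusion statistics misses this effect. The second can be read as the coupling of the mean statistical magnetic field, of order $\alpha\rho$, to the orbital moment of colliding pairs. The first comes from three density fluctuations coupled in a ring. Neither has a counterpart in the ideal exclusion gas, whose only effect is to add a multiple of $\rho^2$ to $f$. They cancel for three particles, which is why $B_3$ gives no sign of them. For four particles only their rational parts cancel.

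Finally, the result bears on numerical work. In ref. [9], $B_4$ was fitted with a short Fourier series in $\pi\alpha$. By eq. (23), the Fourier coefficients of $B_4$ cannot decay like $k^{-4-\epsilon}$ for any $\epsilon>0$, let alone exponentially. Since $g^2=4\alpha^2-4|\alpha|^3+\alpha^4$, the combination $B_4+\frac14cg^2$ has no cubic singularity, and should be the better quantity to fit.

---

[1] J. M. Leinaas and J. Myrheim, Nuovo Cimento B **37**, 1 (1977); F. Wilczek, Phys. Rev. Lett. **49**, 957 (1982).

[2] F. D. M. Haldane, Phys. Rev. Lett. **67**, 937 (1991).

[3] M. V. N. Murthy and R. Shankar, Phys. Rev. Lett. **72**, 3629 (1994), cond-mat/9401071.

[4] D. P. Arovas, R. Schrieffer, F. Wilczek and A. Zee, Nucl. Phys. B **251**, 117 (1985).

[5] Y.-S. Wu, Phys. Rev. Lett. **73**, 922 (1994); S. B. Isakov, D. P. Arovas, J. Myrheim and A. P. Polychronakos, Phys. Lett. A **212**, 299 (1996).

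[6] A. Comtet, J. McCabe and S. Ouvry, Phys. Lett. B **260**, 372 (1991); A. Dasnières de Veigy and S. Ouvry, Nucl. Phys. B **388**, 715 (1992); R. Emparan and M. A. Valle Basagoiti, hep-th/9304103.

[7] A. Dasnières de Veigy, Nucl. Phys. B **458**, 533 (1996); see the account in Sec. 5 of ref. [9].

[8] D. Sen, Phys. Rev. Lett. **68**, 2977 (1992).

[9] A. Kristoffersen, S. Mashkevich, J. Myrheim and K. Olaussen, Int. J. Mod. Phys. A **13**, 3723 (1998), cond-mat/9711169. The conjecture follows their eq. (4).

[10] A. Comtet, Y. Georgelin and S. Ouvry, J. Phys. A **22**, 3917 (1989).

[11] J. McCabe and S. Ouvry, Phys. Lett. B **260**, 113 (1991); for a review see S. Ouvry, arXiv:0712.2174.

[12] I. W. Herbst, Commun. Math. Phys. **53**, 285 (1977).

[13] D. Lundholm and J. P. Solovej, Ann. Henri Poincaré **15**, 1061 (2014), Theorem 5.

[14] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995), Ch. 4.

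[15] R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016), Ch. 4. The current produced by a unit source and sink is the mean signed path between them in the weighted random spanning tree.

[16] J. Milnor, Bull. Amer. Math. Soc. **6**, 9 (1982).
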